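\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ord}{\mathrm{ord}_p}
\newcommand{\Spf}{\mathrm{Spf}\,}

\title[Constancy of Newton polygons via translations]
{\bf Constancy of Newton polygons of $F$-isocrystals on Abelian varieties via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F30 (Primary), 14K05 (Secondary)}
\keywords{Convergent $F$-isocrystals, Newton polygons, Abelian varieties}

\begin{document}
\begin{abstract}
We give a short proof that every convergent $F$-isocrystal on an Abelian variety over a perfect field has constant Newton polygons. The theorem is due to Tsuzuki for finite fields and to D'Addezio in general. Our proof compares an $F$-isocrystal with its translates, and it needs neither $L$-functions nor monodromy groups.
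\end{abstract}

\maketitle

\section{Introduction}

The Newton polygon of a convergent $F$-isocrystal can jump, even on a projective smooth curve. N.~Tsuzuki discovered that it never jumps on an Abelian variety over a finite field. In this paper we deduce his theorem from the transitivity of translations.

\subsection{The problem}

Throughout, $k$ is a perfect field of characteristic $p>0$, and $K$ is a complete discrete valuation field of characteristic $0$ with ring of integers $R$ and residue field $R/\mathbf m = k$. Its valuation $\ord$ satisfies $\ord(p)=1$. We fix a power $q>1$ of $p$ and a $q$-Frobenius $\sigma$, by which we mean a continuous endomorphism of $K$ lifting the $q$-th power map of $k$. It is bijective because $k$ is perfect.

Let $\mathcal M$ be a convergent $F$-isocrystal on $X/K$, where $X$ is a $k$-variety. For any point $x$ of the scheme $X$, closed or not, $\NP(\mathcal M,x)$ denotes the Newton polygon of the fiber of $\mathcal M$ at a geometric point above $x$. The choice of the geometric point does not matter.

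\begin{definition}
We say that $\mathcal M$ has constant Newton polygons if $\NP(\mathcal M,x)$ is the same for all $x\in X$.
\end{definition}

The problem is to show that this always holds when $X$ is an Abelian variety. We know of three earlier proofs.

Tsuzuki \cite[Theorem 3.7]{Ts} treats finite fields. He bounds the number of jumping points on a curve by means of slope filtrations, the trace formula and the Euler--Poincar\'e formula in rigid cohomology. He then contradicts this bound using the de Jong--Oort purity theorem and multiplication by $n$.

M.~D'Addezio \cite[Theorem 1.1]{DA} treats perfect fields, in two stages. First he derives a K\"unneth formula for Tannakian fundamental groups from a base change theorem of C.~Lazda and A.~P\'al \cite{LP}, and concludes that isocrystals on $X$ have commutative monodromy. (He reports that P\'al, in unpublished notes, obtained this commutativity from complex flat connections when $W(k)$ embeds in $\mathbb C$.) Then he proves that commutative monodromy forces constant slopes \cite[Proposition 3.2]{DA}. This stage uses $\mathbb Q_p^{\mathrm{ur}}$-forms of monodromy groups, the slope cocharacter and the rigidity of commutative reductive groups.

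J.~Baudin, Zs.~Patakfalvi and Y.~Zhang \cite[Theorem C]{BPZ} treat, more generally, projective smooth varieties with $\mu_{\max}(\Omega^1)\leq 0$. They use the lattices constructed by H.~Esnault and A.~Shiho \cite{ES}, numerically flat bundles and the $S$-universal cover.

\subsection{The constancy theorem}

We prove the following statement, whose case of finite $k$ is the main theorem of \cite{Ts}.

\begin{theorem}\label{main0} \mbox{\rm (Theorem \ref{main})}
If $X$ is an Abelian variety over a perfect field $k$ of characteristic $p$, then every convergent $F$-isocrystal on $X/K$ has constant Newton polygons.
\end{theorem}

The proof has two steps. Suppose that $k$ is algebraically closed, and let $t_a$ be the translation by $a\in X(k)$. First we forget Frobenius and find a nonzero homomorphism $\mathcal M\to t_a^\ast\mathcal M$ (Proposition \ref{trans}). Indeed, on a lift of $X$ the dimension of the space of such homomorphisms is constant away from the zeros of one function, and it is also constant on each residue disc. Next we choose a homomorphism which is an eigenvector of a power of Frobenius. By induction on the rank we may assume that it is an isomorphism. Then $t_a$ shifts all slopes by the same number, and this number is $0$ because $X(k)$ is divisible (Proposition \ref{rational}).

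Beyond the basic formalism of convergent isocrystals, the proof rests on three classical theorems: the Dieudonn\'e--Manin classification, the existence of formal lifts of Abelian varieties, and the finiteness of coherent cohomology. They are recalled in Section \ref{prelim}. We use no theorem on direct images of isocrystals, no Tannakian group and no semistability. We also use no earlier result on the variation of Newton polygons, not even Grothendieck's specialization theorem.

\begin{remark}
The closest earlier work is \cite{DA}, which also starts from the addition map $X\times X\to X$. Proposition \ref{trans} can be deduced from the base change theorem quoted there, so only its direct proof is our contribution. Its complex analogue, the translation invariance of flat bundles on a complex torus, is classical (see \cite{Mat}). The device of making a horizontal map compatible with a twisted power of Frobenius appears in the proof of \cite[Lemma 3.1]{DA}. Our main observation is that this device, applied to a translate, gives the theorem at once. Both the commutativity of monodromy and the passage from monodromy to slopes then become unnecessary.
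\end{remark}

\section{Newton polygons and isocrystals}\label{prelim}

In this section we fix notation and state the standard facts which we use. The field $k$ is algebraically closed from here until the end of Section \ref{ratsec}.

\subsection{Slopes}

An $F$-space is a finite dimensional $K$-vector space $V$ with a $\sigma$-linear bijection $F$. Since $k$ is algebraically closed, $K$ has a uniformizer $\pi$ with $\sigma(\pi)=\pi$. We fix one.

\begin{theorem}\label{DM} \mbox{\rm (Dieudonn\'e--Manin \cite{Man}, \cite[Section 14.6]{Ke})}
Every $F$-space is a direct sum of $F$-spaces of the form $K[F]/K[F](F^n-\pi^m)$ with $n\geq 1$ and $m\in\mathbb Z$. In particular, a nonzero $F$-space contains a vector $v\neq 0$ such that $F^nv=\pi^mv$ for some $n\geq 1$ and $m\in\mathbb Z$.
\end{theorem}

Such a summand contributes the slope $\ord(\pi^m)/\ord(q^n)$ with multiplicity $n$. Giving the Newton polygon of $V$ is the same as giving its multiset of slopes. Slopes have the following properties.
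\begin{enumerate}
\item[(S1)] The multiset of slopes is additive in short exact sequences. It does not change if $(q,\sigma,F)$ is replaced by $(q^n,\sigma^n,F^n)$.
\item[(S2)] Replacing $F$ by $\pi^mF$ adds $\ord(\pi^m)/\ord(q)$ to every slope.
\item[(S3)] The sum of the slopes, with multiplicities, lies in the infinite cyclic group generated by $\ord(\pi)/\ord(q)$.
\end{enumerate}

\subsection{Convergent isocrystals}\label{isoc}

Let $Y$ be a smooth connected $k$-variety. For the next two facts see \cite[Sections 2.2, 2.3]{Be} and \cite[Sections 1, 2, 4]{Og}.
\begin{enumerate}
\item[(I1)] Convergent isocrystals on $Y/K$ form a $K$-linear Abelian category with an internal $\mathcal Hom$. Inverse images are exact and commute with $\mathcal Hom$. For $y\in Y(k)$ the fiber functor $\mathcal M\mapsto\mathcal M_y$ is faithful, and $\dim_K\mathcal M_y=\mathrm{rank}\,\mathcal M$.
\item[(I2)] Let $\mathcal Y$ be a smooth formal $R$-scheme lifting $Y$. A convergent isocrystal has a realization on $\mathcal Y$. This is a sheaf $\mathcal G[1/p]$, with $\mathcal G$ coherent on $\mathcal Y$, equipped with an integrable connection. Its sections over an affine open $\Spf A$ form a projective $A[1/p]$-module. Realization is fully faithful and commutes with $\mathcal Hom$. The inverse image by a $k$-morphism $Y'\to Y$ is realized by the inverse image by \emph{any} $R$-morphism $\mathcal Y'\to\mathcal Y$ of smooth formal schemes which lifts it.
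\end{enumerate}

Let $\varphi^\ast$ be the inverse image by the $q$-power Frobenius of $Y$ and $\sigma$. A convergent $F$-isocrystal is a convergent isocrystal $\mathcal M$ with an isomorphism $\Phi:\varphi^\ast\mathcal M\to\mathcal M$. The $n$-th iterate $\Phi_n:(\varphi^\ast)^n\mathcal M\to\mathcal M$ makes $\mathcal M$ an $F$-isocrystal with respect to $\sigma^n$.

We always write $\Hom(\mathcal M,\mathcal N)$ for the $K$-space of homomorphisms of the underlying isocrystals. If $(\mathcal M,\Phi)$ and $(\mathcal N,\Psi)$ are $F$-isocrystals, then $\Hom(\mathcal M,\mathcal N)$ is an $F$-space under
$$
F(h)=\Psi\circ\varphi^\ast(h)\circ\Phi^{-1}.
$$
Indeed, by (I1) it embeds in $\Hom_K(\mathcal M_y,\mathcal N_y)$, where this operator becomes $h\mapsto FhF^{-1}$. So it has finite dimension, and its $\sigma$-linear operator is injective, hence bijective.

\subsection{Formal schemes}

\begin{theorem}\label{formal} \mbox{\rm (Grothendieck)}
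\begin{enumerate}
\item \mbox{\rm (\cite[Theorem 2.2.1]{Oo})} Every Abelian variety over $k$ lifts to a proper smooth formal scheme over $R$.
\item \mbox{\rm (\cite[Th\'eor\`eme 3.4.2]{EGA})} Let $B$ be a Noetherian adic ring. The cohomology groups of a coherent sheaf on a proper formal scheme over $\Spf B$ are finitely generated $B$-modules.
\end{enumerate}
\end{theorem}

We do not need the lift in (1) to be algebraizable.

\section{Constancy on Abelian varieties}

In this section we prove Theorem \ref{main0}. Let $X$ be an Abelian variety of dimension $g$ over $k$, with origin $O$ and addition $\mu:X\times X\to X$.

\subsection{Homomorphisms to translates}

\begin{proposition}\label{trans}
Let $\mathcal M$ be a nonzero convergent isocrystal on $X/K$. Then $H_a=\Hom(\mathcal M,t_a^\ast\mathcal M)$ is nonzero for every $a\in X(k)$.
\end{proposition}

\begin{proof}
Choose an affine open subscheme $S$ of $X$ containing $O$ and $a$. Since $H_O$ contains the identity, it is enough to show that $\dim_KH_s$ is independent of $s\in S(k)$.

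Let $\mathcal X$ be a lift of $X$ as in Theorem \ref{formal} (1), and $\Spf B\subset\mathcal X$ the open formal subscheme lifting $S$. The Noetherian ring $B$ is a domain, because it is $\pi$-torsion free and $\pi$-adically separated and $B/\pi B$ is a domain. By a lift of $s\in S(k)$ we mean an $R$-algebra homomorphism $b:B\to R$ which reduces to $s$. The proposition follows from two claims.
\begin{enumerate}
\item[$1^\circ$] There are a nonzero $f\in B$ and an integer $\rho$ such that $\dim_KH_s=\rho$ whenever $s$ has a lift $b$ with $b(f)\neq0$.
\item[$2^\circ$] For any nonzero $f\in B$, every $s\in S(k)$ has a lift $b$ with $b(f)\neq 0$.
\end{enumerate}

We prove $1^\circ$. Let $\mathcal E$ be the realization of $\mathcal Hom(\mathrm{pr}_1^\ast\mathcal M,\mu^\ast\mathcal M)$ on $\mathcal X\times_R\Spf B$. Its connection in the direction of $\mathcal X$ is a $B$-linear map
$$
\nabla:\mathcal E\longrightarrow\mathcal E\otimes\mathrm{pr}_1^\ast\Omega^1_{\mathcal X/R}.
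$$
Take a finite affine open covering $\{\mathcal U_i\}$ of $\mathcal X$, and let $C^\bullet$ be the total alternating \v Cech complex of this two-term complex for the covering $\{\mathcal U_i\times_R\Spf B\}$. It is a bounded complex of $B[1/p]$-modules. Its terms are flat, by the projectivity in (I2) and the smoothness of $\mathcal X$. Its cohomology modules are finitely generated, since those of the source and the target of $\nabla$ are so by Theorem \ref{formal} (2).

If $b$ is a lift of $s$, then $(\mathrm{id},b):\mathcal X\to\mathcal X\times_R\Spf B$ is the closed immersion defined by $\mathrm{Ker}\,b$, and it lifts $x\mapsto(x,s)$. By (I2), $C^\bullet\otimes_{B[1/p],b}K$ is therefore the corresponding \v Cech complex for the realization of $\mathcal Hom(\mathcal M,t_s^\ast\mathcal M)$ on $\mathcal X$. Its $H^0$ is the space of horizontal global sections, so
$$
H^0(C^\bullet\otimes_{B[1/p],b}K)=H_s.
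$$
As $B$ is a domain, there is a nonzero $f\in B$ such that all $H^i(C^\bullet)[1/f]$ are free over $B[1/pf]$. For a bounded complex of flat modules with flat cohomology, cohomology commutes with every base change. Hence $H_s=H^0(C^\bullet)[1/f]\otimes_{B[1/pf],b}K$ when $b(f)\neq0$. This gives $1^\circ$, with $\rho$ the rank of $H^0(C^\bullet)[1/f]$.

We prove $2^\circ$. By smoothness, the completion of $B$ at the maximal ideal of $s$ is isomorphic to $R[[z_1,\dots,z_g]]$. The image of $f$ in it is nonzero by Krull's intersection theorem. A nonzero power series over $R$ does not vanish on all of $\mathbf m^g$: in one variable it has finitely many zeros by Weierstrass preparation, and the general case follows by induction on $g$. Evaluation at a point of $\mathbf m^g$ where $f$ does not vanish is the required lift.
\end{proof}

\subsection{The case of rational points}\label{ratsec}

\begin{proposition}\label{rational}
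Let $(\mathcal M,\Phi)$ be a convergent $F$-isocrystal on $X/K$, with $k$ algebraically closed. Then $\NP(\mathcal M,a)=\NP(\mathcal M,O)$ for every $a\in X(k)$.
\end{proposition}

\begin{proof}
We use induction on the rank $r\geq 1$ of $\mathcal M$, for all pairs $(q,\sigma)$ at once. If some iterate $(\mathcal M,\Phi_n)$ has a nonzero proper sub-$F$-isocrystal, we apply the induction hypothesis to it and to the quotient, and conclude by (S1). So we may assume that $(\mathcal M,\Phi_n)$ is irreducible for every $n\geq1$.

Let $a\in X(k)$. By Section \ref{isoc} and Proposition \ref{trans}, $\Hom(\mathcal M,t_a^\ast\mathcal M)$ is a nonzero $F$-space. By Theorem \ref{DM} it contains an element $h\neq0$ with $F^nh=\pi^mh$ for some $n\geq1$ and $m\in\mathbb Z$. This equation says that
$$
h:(\mathcal M,\pi^m\Phi_n)\longrightarrow t_a^\ast(\mathcal M,\Phi_n)
$$
is a homomorphism of $F$-isocrystals with respect to $\sigma^n$. The source is irreducible and both sides have rank $r$, so $h$ is an isomorphism. Put $\lambda_a=\ord(\pi^m)/\ord(q^n)$. Taking fibers and using (S1) and (S2), we obtain an equality of multisets
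\begin{equation}\label{shift}
\{\text{slopes of }\mathcal M_{x+a}\}=\{\text{slopes of }\mathcal M_x\}+\lambda_a
\qquad\text{for all }x\in X(k). \tag{$\ast$}
\end{equation}

It remains to see that $\lambda_a=0$. Let $d(x)$ be the sum of the slopes of $\mathcal M_x$ minus the sum of the slopes of $\mathcal M_O$. By \eqref{shift} we have $d(x+a)=d(x)+r\lambda_a$, and in particular $d(a)=r\lambda_a$. Thus $d$ is a group homomorphism on $X(k)$, and by (S3) it takes values in an infinite cyclic group. Since $X(k)$ is divisible, $d=0$. Hence $\lambda_a=0$, and \eqref{shift} with $x=O$ is the assertion.
\end{proof}

\subsection{The general case}

Now $k$ is again an arbitrary perfect field of characteristic $p$, for instance a finite field.

\begin{theorem}\label{main}
Let $X$ be an Abelian variety over $k$, and $\mathcal M$ a convergent $F$-isocrystal on $X/K$. Then $\NP(\mathcal M,x)=\NP(\mathcal M,O)$ for every point $x$ of the scheme $X$.
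\end{theorem}

\begin{proof}
Let $k'$ be an algebraic closure of the residue field of $x$. Put $K'=K\otimes_{W(k)}W(k')$, and extend $\sigma$ to $K'$ by the $q$-Frobenius of $W(k')$. Let $\mathcal M'$ be the inverse image of $\mathcal M$ on $X_{k'}/K'$. The geometric point $\mathrm{Spec}\,k'\to X$ above $x$ defines a point $a\in X_{k'}(k')$, and the origin $O'$ of $X_{k'}$ is a geometric point above $O$. By the definition of Newton polygons and Proposition \ref{rational},
\[
\NP(\mathcal M,x)=\NP(\mathcal M',a)=\NP(\mathcal M',O')=\NP(\mathcal M,O). \qedhere
\]
\end{proof}

\end{document}
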